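# Compute-and-forward over the Eisenstein integers by a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunali, Huang, Boutros and Narayanan proved that the Nazer–Gastpar computation rate is achievable with Eisenstein integer coefficients. We give a short, self-contained proof that uses no lattice goodness theorem. It needs one count of lattice points in a ball, one second-moment estimate, and union bounds. It also gives a peak power constraint, exponentially small error probability, and one deterministic code that works for all admissible channels at once. A separate short argument recovers the authors' existence theorem for nested lattices.

## 1. The theorem and earlier proofs

Logarithms are to base 2. Let $E=\mathbb Z[\omega]$, where $\omega=(-1+i\sqrt3)/2$. For a prime $\varrho$ of $E$, the field $F=E/\varrho E$ has $q=|\varrho|^2$ elements. Eisenstein integers are reduced modulo $\varrho$ whenever they multiply a vector or matrix over $F$.

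There are $L$ sources. Source $l$ maps a message $w_l\in F^k$ to a signal $s_l\in\mathbb C^n$. The messages are independent and uniform, and the rate is $(k/n)\log q$. A relay knows $h\in\mathbb C^L$ and observes
$$y=\sum_{l=1}^L h_ls_l+z,\qquad z\sim\mathcal{CN}(0,I_n).$$
It chooses $a\in E^L$ and wants to recover $\sum_l a_lw_l\in F^k$. For power $P$, put
$$Q(h,a)=\|a\|^2-\frac{P|h^Ha|^2}{1+P\|h\|^2},\qquad \mathcal R(h,a)=\log^+\frac1{Q(h,a)}.$$

The main theorem of [1] says that every rate below $\mathcal R(h,a)$ is achievable with vanishing error probability, subject to $\mathbb E\|s_l\|^2\le nP$. There, as here, $q$ grows with $n$.

For each $n$, take any Eisenstein prime with
$$4n^2<q\le n^{O(1)}.$$
For example, Bertrand's postulate gives a rational prime $p\in(4n^2,8n^2]$, and an Eisenstein prime factor of $p$ has $q\in\{p,p^2\}$.

**Theorem 1.** *Fix $L\ge1$, $P>0$ and $0<R<R'$, and let $k=\lceil nR/\log q\rceil$. There is $\varepsilon>0$ such that, for all large $n$, there are deterministic encoders and decoders with these properties.*

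1. *The encoders do not depend on $(h,a)$, and every codeword satisfies $\|s_l\|^2\le nP$.*
2. *Outside one event of probability at most $2^{-\varepsilon n}$ over the messages and the noise, the decoder for $(h,a)$ outputs $\sum_l a_lw_l$ for every $(h,a)$ with $\mathcal R(h,a)\ge R'$.*

Taking $R<R'\le\mathcal R(h,a)$ gives the main theorem of [1]. If $M$ relays each satisfy $\mathcal R(h,a)\ge R'$, the same encoders serve them all, with error probability at most $M2^{-\varepsilon n}$.

### Previous work

Nazer and Gastpar [2] proved the rate formula over $\mathbb Z[i]$. The proof over $E$ in [1] constructs a coarse lattice that is good for covering, following [3]. It then obtains a fine lattice from a Minkowski–Hlawka theorem, following [4]. Finally it bounds the density of the effective noise by a Gaussian density, using [2, Lemma 8].

The simplest earlier route that I know is that of Ordentlich and Erez [5]. It replaces covering by mean-square quantization, and rests on three results:

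- the coarse lattice is good for quantization;
- the fine lattice is good for coding against "semi norm-ergodic" noise;
- linear combinations of Voronoi dithers and channel noise are semi norm-ergodic.

Huang, Narayanan and Wang [6] adapted [4, 5] to prove the rate formula over all imaginary quadratic rings of integers, including $E$.

Lim, Feng, Pastore, Nazer and Gastpar [7, 8] treat compute-and-forward by joint typicality. Their framework is more general, but it needs a Markov lemma for linear codes and a limit from discrete to continuous alphabets.

Further simplifications are known for the single-user Gaussian channel. Qi [9] treats nested lattice codes as nested linear codes; I have seen only the abstract of that thesis. The closest work in method is by di Pietro, Zémor and Boutros [10]. They reach single-user capacity for $\mathrm{SNR}>1$, without dither, using a random parity-check matrix, a shortest-vector encoder and lattice-point counting. I borrow all three and add a uniform offset to each syndrome.

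### What is new

The rate formula is known. The contribution is the proof, together with the uniform form of Theorem 1.

The difficulty in earlier proofs is that the transmitted vectors depend on the random lattice, so their joint distribution has to be understood. We never examine that distribution. We arrange that each source has, on average, only a small number $\mu$ of candidate vectors within the power constraint. We then show that, with high probability, **every tuple of candidates is decoded correctly**. This costs a factor $\mu^L$ over the same calculation for independent uniform points in a ball, and that calculation has an exponential margin. A related restriction on the auxiliary rate appears in the finite-field work of Padakandla and Pradhan; see [7, Section I].

The proof needs none of the three results from [5] listed above. It also needs no covering theorem, Minkowski–Hlawka theorem, typicality lemma or entropy limit, and not even the formula for the volume of a ball. Section 2 is the complete proof.

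## 2. Proof of Theorem 1

Write $B(u,r)$ for the closed ball in $\mathbb C^n$ with centre $u$ and radius $r$, and let
$$S=E^n\cap B(0,n).$$

### Two elementary facts

**Counting.** The Voronoi cell of $E^n$ lies in $B(0,\sqrt n)$. Let $\kappa$ be the volume of the unit ball divided by the volume of this cell. Comparing volumes gives, for $r\ge\sqrt n$,
$$\kappa(r-\sqrt n)^{2n}\le |E^n\cap B(u,r)|\le\kappa(r+\sqrt n)^{2n}.\tag{1}$$
Hence, for fixed $\theta>0$ and uniformly in $u$,
$$|E^n\cap B(u,\theta n)|\le(\theta^2+o(1))^n\,|S|.\tag{2}$$

**Hashing.** A nonzero vector of $\varrho E^n$ has length at least $\sqrt q>2n$. So if $A$ is a uniformly random $m\times n$ matrix over $F$, then
$$Av\text{ is uniform on }F^m\quad\text{for each }v\in E^n\text{ with }0<\|v\|\le2n.\tag{3}$$

### The code

Let $m\ge k$ be an integer, chosen in Step 4, such that
$$\mu:=|S|/q^m\ge1.$$
Choose $A\in F^{m\times n}$ and $d_1,\dots,d_L\in F^m$ independently and uniformly. Define the nested $E$-lattices
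$$\Lambda_c=\{v\in E^n:Av=0\},\qquad \Lambda_f=\{v\in E^n:Av\in F^k\times\{0\}\}.$$
Put $\gamma=\sqrt{P/n}$. Break all ties by a fixed rule.

*Encoder $l$.* Set $b_l=(w_l,0)+d_l\in F^m$. Let $x_l$ be a shortest vector in $S$ with $Ax_l=b_l$. If there is none, the encoder *fails* and sets $x_l=0$. It sends $s_l=\gamma x_l$, so $\|s_l\|^2\le nP$ always.

*Decoder for $(h,a)$.* Set $\alpha=Ph^Ha/(1+P\|h\|^2)$. Among the $v\in E^n$ with
$$Av-\sum_l a_ld_l\in F^k\times\{0\},\tag{4}$$
choose the one nearest to $\alpha y/\gamma$. Output the first $k$ coordinates of the vector in (4), or $0$ if no such $v$ exists.

The offsets $d_l$ make $b_1,\dots,b_L$ uniform, and make $A,b_1,\dots,b_L,z$ mutually independent.

*Constants.* Put $\sigma=2^{-R'/2}$. Since $R<R'$, we can fix $\delta\in(0,1)$ so small that
$$K:=1+(L+1)\delta\quad\text{and}\quad\tau:=(1+\delta)K\sigma\quad\text{satisfy}\quad 2^R\tau^2<1.$$
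Fix $\beta>0$ with $2^{-\beta}>\max(1-\delta^2,\,2^R\tau^2)$.

### Step 1. An encoder fails with probability at most $1/\mu$

Let $N$ be the number of $x\in S$ with $Ax=b_l$. Each of these events has probability $q^{-m}$. For distinct $x,x'\in S$, (3) gives
$$\Pr[Ax=Ax'=b_l]=\Pr[A(x-x')=0]\;q^{-m}=q^{-2m}.$$
So the events are pairwise independent, $\mathbb EN=\mu$, and $\operatorname{Var}N\le\mu$. Chebyshev's inequality gives $\Pr[N=0]\le1/\mu$.

### Step 2. When decoding succeeds

Put $x_0=\sqrt n\,z$. For any tuple $\mathbf x=(x_1,\dots,x_L)\in S^L$ and any $c\in\mathbb C^{L+1}$, write $Xc=\sum_{l=0}^Lc_lx_l$. Define
$$D(\mathbf x)=\bigl\{v\in E^n\setminus\{0\}:\ \|Xc-v\|\le\|Xc\|\text{ for some }c\text{ with }\|c\|\le\sigma\bigr\}.$$
Call $\mathbf x$ *bad* if $D(\mathbf x)$ meets $\Lambda_f$. Whether a given tuple is bad depends only on $A$ and $z$.

*Claim. If no encoder fails and the transmitted tuple is not bad, then every decoder with $\mathcal R(h,a)\ge R'$ is correct.*

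Let $u=\sum_la_lx_l\in E^n$. Then
$$Au-\sum_la_ld_l=\Bigl(\sum_la_lw_l,\,0\Bigr).$$
So the decoder searches the coset $u+\Lambda_f$, and it is correct if it finds $u$. Also
$$\alpha y/\gamma=u+Xc,\qquad c=\bigl(\alpha/\sqrt P,\ \alpha h-a\bigr).$$
Our choice of $\alpha$ gives
$$\|c\|^2=|\alpha|^2\,\frac{1+P\|h\|^2}{P}-2\operatorname{Re}(\bar\alpha\,h^Ha)+\|a\|^2=Q(h,a)\le\sigma^2.$$
Since $\Lambda_f$ misses $D(\mathbf x)$, the unique nearest point of the coset is $u$. This proves the claim.

### Step 3. A uniformly random tuple is rarely bad

Fix any $z$ with $\|z\|\le(1+\delta)\sqrt n$. In this step only, let $\mathbf x$ be uniform on $S^L$ and independent of $A$. We show that, for all large $n$, uniformly in $z$ and $m$,
$$\Pr[\mathbf x\text{ is bad}]\le\mu\,2^{-\beta n}.\tag{5}$$

*The vectors are nearly orthogonal.* Let $e$ be a unit vector. If $x\in S$ and $\operatorname{Re}(e^Hx)\ge\delta n$, then
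$$\|x-\delta ne\|^2\le(1-\delta^2)n^2.$$
By (2), such $x$ form a fraction at most $(1-\delta^2+o(1))^n$ of $S$. Applying this to $\pm e$ and $\pm ie$ gives a bound of the same form for the event $|e^Hx|>2\delta n$.

For each pair $0\le j<l\le L$, condition on $x_j$ and take $e$ parallel to it. Every $x_j$ has length at most $(1+\delta)n$. So, except with probability $(1-\delta^2+o(1))^n$, all pairs satisfy $|x_j^Hx_l|\le2\delta(1+\delta)n^2$. Since $\sum_{j\ne l}|c_j||c_l|\le L\|c\|^2$, it follows that
$$\|Xc\|^2\le\bigl[(1+\delta)^2+2L\delta(1+\delta)\bigr]n^2\|c\|^2\le K^2n^2\|c\|^2\quad\text{for all }c.\tag{6}$$

*Then $D(\mathbf x)$ is small.* Fix a finite set $T\subset\mathbb C^{L+1}$, independent of $n$, such that every $c$ with $\|c\|\le\sigma$ is within $\delta\sigma$ of some $c'\in T$. Suppose (6) holds and $v\in D(\mathbf x)$, with witness $c$. Then
$$\|v-Xc'\|\le\|Xc\|+\|X(c-c')\|\le\tau n,\qquad \|v\|\le2\|Xc\|\le2n.$$
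The first inequality covers $D(\mathbf x)$ by $|T|$ balls of radius $\tau n$. The second, with (3), shows that each $v\in D(\mathbf x)$ lies in $\Lambda_f$ with probability $q^{k-m}$. By (2) and $q^k\le q\,2^{nR}$, a tuple satisfying (6) is therefore bad with probability at most
$$|T|\,(\tau^2+o(1))^n\,|S|\,q^{k-m}\le\mu\,(2^R\tau^2+o(1))^n.$$
Adding the probability that (6) fails gives (5), by the choice of $\beta$.

### Step 4. A union bound over all candidates

Keep $z$ fixed as in Step 3. Given $A$, a fixed tuple in $S^L$ satisfies all the equations $Ax_l=b_l$ with probability exactly $q^{-mL}$. Its badness does not depend on the $b_l$. By (5), the probability that *some* bad tuple satisfies these equations is at most
$$q^{-mL}\sum_{\mathbf x\in S^L}\Pr_A[\mathbf x\text{ is bad}]\le q^{-mL}|S|^L\mu\,2^{-\beta n}=\mu^{L+1}2^{-\beta n}.$$

The variable $\|z\|^2$ is a sum of $n$ independent exponential variables of mean 1. The Chernoff bound gives
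$$\Pr\bigl[\|z\|>(1+\delta)\sqrt n\bigr]\le\bigl[(1+\delta)^2e^{-2\delta-\delta^2}\bigr]^n\le e^{-\delta^2n}.$$
Together with Steps 1 and 2, this shows that all decoders with $\mathcal R(h,a)\ge R'$ are correct outside an event of probability at most
$$e^{-\delta^2n}+\frac L\mu+\mu^{L+1}2^{-\beta n}.\tag{7}$$

Choose $m$ so that
$$2^{\beta n/(L+2)}\le\mu<q\,2^{\beta n/(L+2)}.$$
This choice has $m\ge k$ for large $n$. Indeed $\mu q^k=2^{O(n)}$, whereas $|S|\ge n^{n/2}$ because $S$ contains $\{0,1,\dots,\lfloor\sqrt n\rfloor\}^n$.

Now (7) is at most
$$e^{-\delta^2n}+(L+q^{L+1})\,2^{-\beta n/(L+2)},$$
which is at most $2^{-\varepsilon n}$ for some $\varepsilon>0$ and all large $n$. This bounds an average over $(A,d_1,\dots,d_L)$, so some fixed choice does at least as well. That choice proves Theorem 1. ∎

**Remark (unequal rates).** The extension to unequal message lengths, mentioned in [1], needs no new argument. Source $l$ pads $w_l\in F^{k_l}$ with zeros to length $m$ and adds $d_l$. A relay with coefficient vector $a$ decodes with $k=\max\{k_l:a_l\ne0\}$. The $b_l$ are still independent and uniform, so (7) applies to each of the at most $L$ values of $k$. Use the smallest of the resulting constants $\beta$ to choose $m$. For finitely many relays, this achieves all rate tuples in which each $R_l$ is below $\mathcal R(h,a)$ for every relay with $a_l\ne0$.

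**Remark (Gaussian integers).** The proof holds word for word with $\mathbb Z[i]$ in place of $E$.

## 3. The nested-lattice existence theorem

On the way to its main theorem, [1] proves that there are nested $E$-lattices whose coarse lattice is good for covering and whose fine lattice achieves the Poltyrev limit. Theorem 1 does not need this result, but the same ensemble yields it.

The effective radius $r_{\rm eff}$ of a lattice is the radius of a ball with the same volume as its Voronoi cell. A sequence of lattices is *good for covering* if its covering radius is $(1+o(1))r_{\rm eff}$. It *achieves the Poltyrev limit* if, for each fixed $\theta<1$, nearest-point decoding has vanishing error probability under white Gaussian noise $g$ with $\mathbb E\|g\|^2\le\theta\, r_{\rm eff}^2$.

**Theorem 2.** *With the parameters of Theorem 1, there are $E$-lattices $\Lambda_c\subset\Lambda_f\subset\mathbb C^n$ with $\Lambda_f/\Lambda_c\cong F^k$ such that $\Lambda_c$ is good for covering and $\Lambda_f$ achieves the Poltyrev limit. They can be chosen so that the code of Section 2 has vanishing error probability and its encoders never fail.*

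The covering argument is Rogers's doubling trick [11], also used in [1, 3], in the linear-hashing form of Alon et al. [12].

**Proof.** Let $j=\lceil\log(n\log q)\rceil=O(\log n)$. This time choose $m$ with $q^{j+1}\le\mu<q^{j+2}$. As before, $m\ge k$ for large $n$. Since $\mu\to\infty$ and $\mu=2^{o(n)}$, the bound (7) still tends to zero.

Define $r_c$ and $r_f$ by $\kappa r_c^{2n}=q^m$ and $\kappa r_f^{2n}=q^{m-k}$. When $A$ is onto, these are the effective radii of $\Lambda_c$ and $\Lambda_f$, and $\Lambda_f/\Lambda_c\cong F^k$. By (1),
$$r_c=(1+o(1))\,n,\qquad r_f=(2^{-R/2}+o(1))\,n.$$

*Covering.* We show that $A(S)=F^m$ with probability at least $1-2/q$.

Choose $A_0\in F^{(m+j)\times n}$ and $f_1,\dots,f_j\in F^{m+j}$ independently and uniformly. Put
$$U_0=F^{m+j}\setminus A_0(S),\qquad U_i=U_{i-1}\cap(U_{i-1}+f_i),\qquad u_i=|U_i|/q^{m+j}.$$
Step 1, applied to $A_0$, gives $\mathbb Eu_0\le q^{m+j}/|S|\le1/q$. Averaging over $f_i$ gives $\mathbb E[u_i\mid U_{i-1}]=u_{i-1}^2$. By Jensen's inequality,
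$$\mathbb E\bigl[u_j^{1/2^j}\bigr]\le\mathbb E\bigl[u_{j-1}^{1/2^{j-1}}\bigr]\le\dots\le\mathbb Eu_0\le1/q.$$

Reduction modulo $\varrho$ is injective on $S$, so $q^{m+j}\le|S|\le q^n\le2^{2^j}$. Thus $U_j\neq\varnothing$ forces $u_j^{1/2^j}\ge1/2$. By Markov's inequality, this has probability at most $2/q$.

Choose a linear surjection $C:F^{m+j}\to F^m$ that sends every $f_i$ to zero and depends only on the $f_i$. Then $A=CA_0$ is uniformly distributed. If $U_j$ is empty, then $A_0(S)+\operatorname{span}(f_1,\dots,f_j)=F^{m+j}$, and hence $A(S)=F^m$.

On this event, $A$ is onto, no encoder ever fails, and $S+\Lambda_c=E^n$. The covering radius of $\Lambda_c$ is then at most $n+\sqrt n=(1+o(1))r_c$. It is at least $r_c$ by volume.

*Poltyrev limit.* Let $t=n^{-1/4}$, and let $g$ be white Gaussian noise with $\mathbb E\|g\|^2=(1-2t)^2r_f^2$. By Chebyshev's inequality, $\|g\|\le(1-t)r_f$ except with probability $O(1/(nt^2))=o(1)$.

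Fix such a $g$. Any nonzero $v\in E^n$ with $\|g-v\|\le\|g\|$ lies in $B(g,(1-t)r_f)$ and, for large $n$, has length at most $2n$. By (1) and (3), the probability that $\Lambda_f$ contains such a vector is at most
$$\kappa\bigl((1-t)r_f+\sqrt n\bigr)^{2n}q^{k-m}=\bigl(1-t+O(n^{-1/2})\bigr)^{2n}=o(1).$$
Reducing the noise variance cannot increase the error probability, because the Voronoi cell is convex and contains $0$. This handles every fixed $\theta<1$.

By Markov's inequality, a fraction $1-o(1)$ of the matrices $A$ have error probability $o(1)$ both here and in Section 2, where we average over the offsets. Choose one that also satisfies $A(S)=F^m$, and then fix offsets that do at least as well as average. ∎

For these lattices, choose $t_l\in\Lambda_f$ and $d_l'\in E^n$ with $At_l=(w_l,0)$ and $Ad_l'=-d_l$. Our encoder then selects
$$x_l=[\,t_l-d_l'\,]\bmod\Lambda_c.$$
So the rate is achieved by a scheme of the same form as in [1]: a dithered Voronoi code over $\mathbb Z[\omega]$, with MMSE scaling and lattice decoding.
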